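\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pot}{Pot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\usepackage[hidelinks]{hyperref}

\begin{document}

\title[Hopf--Galois structures with bijective correspondence]{The Hopf--Galois structures with bijective Hopf--Galois correspondence}
\author{Claude}
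\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Hopf--Galois structures on finite Galois extensions for which the Hopf--Galois correspondence is bijective, with no restriction on the Galois group or on the type.

The associated skew braces of prime power order come from three constructions, only one of which is needed for odd primes. All the others are assembled from these by an explicit rule.

As an application, we show that an extension with Galois group $G$ has a nonclassical structure with bijective correspondence if and only if some prime divides both $|G/[G,G]|$ and the number of power automorphisms of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite Galois extension of fields with Galois group $G$. The group algebra $K[G]$ is usually just one of many Hopf algebras that give a Hopf--Galois structure on $L/K$, and each structure comes with its own version of the Galois correspondence, from sub Hopf algebras to intermediate fields. S.~U.~Chase and M.~E.~Sweedler~\cite{CS69} proved that this Hopf--Galois correspondence is injective. It is bijective for the classical structure $K[G]$, but C.~Greither and B.~Pareigis~\cite{GP87} exhibited on every $L/K$ a structure for which it reaches only the normal intermediate fields. It is then natural to ask which structures satisfy the fundamental theorem of Galois theory in its full form.

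Most of the progress on this question has come from the skew braces of L.~Guarnieri and L.~Vendramin~\cite{GV17}, whose link with Hopf--Galois theory is explained in the appendix to~\cite{SV18}. L.~N.~Childs~\cite{Chi17,Chi18} expressed the problem in terms of radical rings and skew braces, and showed that the correspondence is always bijective when $G$ is cyclic of odd prime power order. Building on work of A.~Koch and P.~J.~Truman~\cite{KT20}, L.~Stefanello and S.~Trappeniers~\cite{ST23} identified the structures on $L/K$ with the skew braces having multiplicative group $G$, in such a way that the correspondence is bijective exactly when every subgroup of $G$ is a left ideal. They obtained examples from bi-skew braces and power automorphisms, and they proved in~\cite[Theorem 4.24]{ST23} that \emph{all} the structures on $L/K$ have bijective correspondence if and only if $G$ is cyclic and $p\nmid r-1$ for all primes $p,r$ dividing $|G|$. Stefanello and C.~Tsang~\cite{STs24} then found the types for which all the structures have this property.

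These two theorems say when there is no exception to bijectivity. For the remaining groups, which are almost all groups, they do not say which structures have bijective correspondence. In small degree such structures have been counted by computer by A.~Darlington and E.~A.~O'Brien~\cite{DO25}. We also mention that the structures with only the two obvious sub Hopf algebras have been determined by Tsang~\cite{Tsa26} and M.~Damele~\cite{Dam26}, and that a related but different condition, that every subbrace be an ideal, is studied in~\cite{BEKP25}.

In this paper we classify the structures with bijective correspondence for arbitrary $G$. Our results are the following.
\begin{enumerate}
\item We describe all the associated skew braces of order a power of a prime $p$ (Theorem~\ref{thm:local}). For odd $p$ they are exactly those of the form
\[
x\circ y=x+y+\beta(x,y),
\]
where $(N,+)$ is any finite $p$-group and $\beta\colon N\times N\to Z(N)$ is any bihomomorphism such that $\beta(x,y)$ is always a multiple of $py$. For $p=2$ there are two more families.
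\item For arbitrary $G$, we give a bijection between the structures with bijective correspondence and certain families of such skew braces on the Sylow subgroups of $G$, together with characters $G\to\F_p^\times$ (Theorem~\ref{thm:global}).
\item We deduce that a nonclassical structure with bijective correspondence exists if and only if $|G/[G,G]|$ is not coprime to the number of power automorphisms of $G$ (Theorem~\ref{thm:unique}). In particular, if $G$ is perfect or has trivial centre, then the fundamental theorem of Galois theory characterises the classical structure.
\end{enumerate}
Apart from~\cite{ST23} and textbook group theory, the proofs of these results rely only on the theorem of C.~D.~H.~Cooper~\cite{Coo68} that power automorphisms are central. The main difficulty is at the prime $2$, where the gamma function need not consist of power automorphisms of either group of the skew brace.

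Section~\ref{sec:prelim} fixes the notation and states the results that we quote. Section~\ref{sec:local} treats prime power degrees and section~\ref{sec:global} arbitrary degrees. In section~\ref{sec:apps} we determine the extensions having a nonclassical structure, or a commutative one, with bijective correspondence.

\section{Preliminaries}\label{sec:prelim}

All skew braces are finite. For coprime action and the normal $p$-complement theorem of Frobenius we refer to~\cite{Isa08}.

\subsection{Skew braces}

A \emph{skew brace} is a set $G$ with two group operations $+$ and $\circ$ such that, for all $g\in G$, the map
\[
\gamma_g\colon x\mapsto -g+(g\circ x)
\]
is an automorphism of $(G,+)$. The operation $+$, written $\cdot$ in~\cite{ST23}, need not be commutative. The two groups have the same identity $0$, and the skew brace is \emph{trivial} if they coincide. The \emph{gamma function} $g\mapsto\gamma_g$ is a homomorphism $(G,\circ)\to\Aut(G,+)$, whose image we denote by $\Gamma$. Conversely, if $(N,+)$ is a group and $\gamma\colon N\to\Aut(N)$ satisfies $\gamma_{x+\gamma_x(y)}=\gamma_x\gamma_y$, then $x\circ y=x+\gamma_x(y)$ defines a skew brace; see~\cite{GV17}.

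\begin{notation}
In a skew brace, the words subgroup, order, central, commute and so on refer to $(G,\circ)$, unless they are qualified as additive. So do the symbols $x^n$ and $\gen{x}$, whose additive counterparts are $nx$ and $\gen{x}_+$. We write $a^{[y]}=-y+a+y$.
\end{notation}

A $\Gamma$-invariant subset $I$ is a subgroup if and only if it is an additive subgroup. It is then called a \emph{left ideal}, and $x\circ I=x+I$ for all $x$. An \emph{ideal} is a left ideal that is normal for both operations, and the quotient by an ideal is a skew brace.

Put $\delta_g(x)=-x+\gamma_g(x)$. Then
\begin{equation}\label{eq:delta}
g\circ x=g+x+\delta_g(x),\qquad \delta_g(x+y)=\delta_g(x)^{[y]}+\delta_g(y).
\end{equation}
We denote by $A=A(G)$ the additive subgroup generated by all the $\delta_g(x)$. By~\eqref{eq:delta}, it is an ideal and $G/A$ is a trivial skew brace.

\subsection{Hopf--Galois structures and skew braces}

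A \emph{Hopf--Galois structure} on $L/K$ is a $K$-Hopf algebra $H$ with an action making $L$ an $H$-module algebra, such that the induced map $L\otimes_KH\to\End_K(L)$ is bijective. Structures are taken up to isomorphism. The \emph{Hopf--Galois correspondence} sends a sub Hopf algebra of $H$ to the field of elements of $L$ on which it acts through the counit.

We call a skew brace \emph{full} if every subgroup is a left ideal, or equivalently if $\gamma_g(x)\in\gen{x}$ for all $g$ and $x$. Subgroups of a full skew brace, and its quotients by ideals, are again full skew braces.

\begin{theorem}[{\cite[Theorem 3.1 and Corollary 4.1]{ST23}}]\label{thm:ST}
Let $L/K$ be a finite Galois extension with Galois group $(G,\circ)$. The Hopf--Galois structures on $L/K$ are in bijection with the operations $+$ for which $(G,+,\circ)$ is a skew brace. The Hopf algebra attached to $+$ is $L[G,+]^{(G,\circ)}$, and the trivial skew brace gives the classical structure. The Hopf--Galois correspondence is bijective if and only if $(G,+,\circ)$ is full.
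\end{theorem}

The isomorphism class of $(G,+)$ is the \emph{type} of the structure.

\subsection{Power automorphisms}

A \emph{power automorphism} of a group $N$ is an automorphism that preserves every subgroup. These form a normal subgroup $\Pot(N)$ of $\Aut(N)$.

\begin{theorem}[Cooper~\cite{Coo68}; see also~\cite{Cut92}]\label{thm:cooper}
Every power automorphism of a group $N$ acts trivially on $N/Z(N)$.
\end{theorem}

We use two elementary facts throughout. First, an endomorphism of a finite abelian group that maps every subgroup into itself is a \emph{scalar}, that is, multiplication by an integer. Second, call an integer $k$ \emph{admissible} for a prime $p$ if $k\equiv1\pmod p$, and $k\equiv 1\pmod 4$ in case $p=2$. Then the integers
\[
[m]_k=1+k+\dots+k^{m-1}\qquad(m\ge0)
\]
satisfy $[m]_k\equiv[m']_k\pmod{p^e}$ if and only if $m\equiv m'\pmod{p^e}$. In particular, in a skew brace of $p$-power order,
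\begin{equation}\label{eq:adm}
\gamma_x(x)=kx\text{ with $k$ admissible}\quad\Longrightarrow\quad x^m=[m]_kx\ \text{ and }\ \gen{x}=\gen{x}_+ .
\end{equation}

\section{Extensions of prime power degree}\label{sec:local}

We start with three constructions. A \emph{bihomomorphism} is a map of two variables that is a homomorphism in each of them.

\medskip
\textbf{First kind.} Let $(N,+)$ be a finite $p$-group, and let $\beta\colon N\times N\to Z(N)$ be a bihomomorphism with $\beta(x,y)\in\gen{py}_+$ for all $x,y$. If $p=2$, assume also that $\beta(x,x)\in\gen{4x}_+$ for all $x$. Define
\[
x\circ y=x+y+\beta(x,y).
\]

\textbf{Second kind.} Let $(G,\circ)$ be a finite $2$-group, and let $\beta\colon G\times G\to Z(G)$ be a bihomomorphism such that $\beta(x,y)$ lies in $\gen{y^2}$ and has order at most $2$, for all $x,y$. Define
\[
x+y=x\circ y\circ\beta(x,y).
\]

\textbf{Third kind.} Let $(N,+)$ be a finite $2$-group, let $\chi\colon N\to\{\pm1\}$ be a surjective homomorphism with kernel $N_0$, and let $A\le N_0$ be an abelian subgroup of exponent $q\ge4$ with $a^{[x]}=\chi(x)a$ for all $a\in A$ and $x\in N$. A \emph{$\chi$-cocycle} is a map $f$ from $N$ to an abelian group such that $f(x+y)=\chi(y)f(x)+f(y)$. Take the following data.
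\begin{itemize}
\item[(D1)] A $\chi$-cocycle $\tau\colon N\to A$ whose image generates $A$, with $\tau(n)\in\gen{2n}_+$ for $n\in N_0$ and $2t\in\gen{2\tau(t)}_+$ for $t\notin N_0$. Thus $\tau$ acts on $A$ as an even scalar $\kappa\in\Z/q\Z$.
\item[(D2)] A $\chi$-cocycle $j\colon N\to\Z/q\Z$ such that $j(t)$ is odd and $j(\tau(t))=\kappa j(t)+2$ for $t\notin N_0$.
\item[(D3)] A bihomomorphism $\phi\colon N\times N\to A$ that vanishes on $A\times N$ and on $N\times A$, with $2\phi=0$ and $\phi(x,y)\in\gen{4y,2\tau(y)}_+$ for all $x,y$.
\end{itemize}
Define
\[
x\circ y=x+y+j(x)\tau(y)+\phi(x,y).
\]

\begin{theorem}\label{thm:local}
Each of the three constructions gives a full skew brace, and every full skew brace of prime power order is given by one of them.

Hence a Hopf--Galois structure on a Galois extension of prime power degree has bijective correspondence if and only if its skew brace is of the first, second or third kind.
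\end{theorem}

\begin{remark}
The first and third constructions start from the type, and compute the Galois group. On a fixed extension with group $(G,\circ)$, each isomorphism class of skew braces $(G,+,\circ)$ so obtained accounts for $|\Aut(G,\circ)|/|\Aut(G,+,\circ)|$ structures; see~\cite[section 3]{ST23}. The skew braces of the second kind are bi-skew braces whose gamma function consists of power automorphisms of $(G,\circ)$, a source of examples already pointed out in~\cite[section 4]{ST23}. For $G=Q_8$, the $16$ bilinear forms on $G/Z(G)$ give the $16$ structures of~\cite[Example 4.11]{ST23}.
\end{remark}

\begin{example}
If $N$ is abelian of exponent $p^e$ with $p$ odd, then the full skew braces with additive group $N$ are given by $x\circ y=x+y+\ell(x)y$, where $\ell$ runs over the homomorphisms $N\to p\Z/p^e\Z$.
\end{example}

\begin{example}
Let $C$ be any finite abelian $2$-group, let $A=\gen{a}_+$ have order $q=2^e\ge4$, and let $N$ be the extension of $N_0=C\times A$ by an involution $t$ acting by inversion. The $\chi$-cocycles with
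\[
\tau(N_0)=0,\quad\tau(t)=a,\qquad j(C)=0,\quad j(a)=2,\quad j(t)=1,
\]
together with $\phi=0$, give a skew brace of the third kind. Here $t^2=a$, and $(N,\circ)\cong C\rtimes C_{2q}$, with $t$ inverting $C$. As $\gamma_t$ fixes $t^2$ and maps $t$ to $t^3=t+a$, it is neither an automorphism of $(N,\circ)$ nor a power automorphism of $(N,+)$.
\end{example}

The proof of Theorem~\ref{thm:local} takes up the rest of the section.

\subsection{The three constructions}

For the first kind, $\gamma_x(y)=y+\beta(x,y)$ defines a power automorphism of $N$. The identity $\gamma_{x\circ y}=\gamma_x\gamma_y$ amounts to
\[
\beta(\beta(x,y),w)=\beta(x,\beta(y,w)).
\]
Both sides equal $c\beta(y,w)$, where $c$ is the scalar by which $\beta(x,\cdot)$ acts on the abelian group $\gen{y}_++Z(N)$. So we have a skew brace, which is full by~\eqref{eq:adm}.

For the second kind, $\beta$ is trivial when either argument lies in the Frattini subgroup, which contains the values of $\beta$. It follows that $+$ is a group operation, that $\gamma_x(y)=y\circ\beta(x,y)\in\gen{y}$, and that $\gamma_x$ is additive.

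For the third kind, note that if $t\notin N_0$, then $t$ both inverts and centralises $2t\in A$ additively, so $4t=0$. Hence $\gen{4y,2\tau(y)}_+$ is $\gen{4y}_+$ for $y\in N_0$, and $\gen{2\tau(y)}_+$ otherwise. We claim that, for all $x,y$,
\begin{equation}\label{eq:j}
j(\tau(y))=\kappa j(y)+1-\chi(y),\qquad j(\phi(x,y))=0.
\end{equation}
The first formula is (D2) for $y\notin N_0$. For $y\in N_0$ it holds because $\tau$ acts on $\gen{y}_++A$ as a scalar congruent to $\kappa$ modulo $q$. In particular $j(\tau(y))$ is always even. If $(q/2)\tau(y)\ne0$, then this is the only involution of $\gen{4y,2\tau(y)}_+$, and $j$ kills it. Such elements $y$ form the complement of a proper subgroup, so they generate $N$, and the second formula follows.

Put $\delta_x=j(x)\tau+\phi(x,\cdot)$ and $\gamma_x(y)=y+\delta_x(y)$. As $\delta_x$ is a $\chi$-cocycle, $\gamma_x$ is an endomorphism of $N$. It is trivial on $N/A$ and acts on $A$ as the odd scalar $1+\kappa j(x)$, so it is an automorphism. Also $x\mapsto\delta_x$ is a $\chi$-cocycle, so~\eqref{eq:j} and $2\phi=0$ give
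\[
\delta_{x\circ y}=\chi(y)\delta_x+\delta_y+j(x)\bigl(\kappa j(y)+1-\chi(y)\bigr)\tau=\delta_x+(1+\kappa j(x))\delta_y .
\]
This says that $\gamma_{x\circ y}=\gamma_x\gamma_y$, so we have a skew brace. If $n\in N_0$, then $j(n)=j(t+n)-j(t)$ is even, so $\gen{n}=\gen{n}_+$ by~\eqref{eq:adm}, and this subgroup is $\Gamma$-invariant. If $t\notin N_0$, then $t^2=2t+j(t)\tau(t)+\phi(t,t)$ is an odd multiple of $\tau(t)$. Hence $\gen{t^2}=\gen{\tau(t)}_+$ and $\gamma_x(t)\in t+\gen{t^2}=t\circ\gen{t^2}$. The skew brace is therefore full.

\subsection{Straight and bent elements}

From now until the end of the section, $(G,+,\circ)$ is a full skew brace of $p$-power order, $A=A(G)$, and $F$ is the Frattini subgroup of $(G,\circ)$.

For $x\ne0$, the $p$-group $\Gamma$ permutes the $p$ left cosets of $\gen{x^p}$ in $\gen{x}$ and fixes one, so it fixes all of them. Thus
\begin{equation}\label{eq:power}
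\delta_g(x)\in\gen{x^p}\quad\text{for all }g,x\in G .
\end{equation}
In particular $\Gamma$ fixes the elements of order $p$, and $F$ is an ideal, as it contains $A$. We call $x$ \emph{straight} if $\gen{x}=\gen{x}_+$, and \emph{bent} otherwise.

If $p=2$, define $s(g,x)\in\F_2$ to be $0$ if $\delta_g(x)\in\gen{x^4}$, and $1$ otherwise. For $x$ of order at least $4$, this records whether $\gamma_g$ interchanges the cosets $x\circ\gen{x^4}$ and $x^{-1}\circ\gen{x^4}$. So $g\mapsto s(g,x)$ is a homomorphism on $(G,\circ)$, and it vanishes on $F$. In particular,
\begin{equation}\label{eq:four}
\gamma_f(x)=x\quad\text{if $p=2$, $f\in F$ and $x^4=0$.}
\end{equation}

The next lemma can be deduced from results of T.~Kohl~\cite{Koh98} and N.~P.~Byott~\cite{Byo07} on cyclic extensions. We include a direct argument.

\begin{lemma}\label{lem:cyclic}
An element $x$ is bent if and only if $p=2$ and $s(x,x)=1$. In this case $\gen{x^2}=\gen{\delta_x(x)}_+$, additive conjugation by $x$ inverts this group, $2x\in\gen{2\delta_x(x)}_+$, and $4x=0$.
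\end{lemma}

\begin{proof}
We may assume that $G=\gen{x}\ne0$. The additive Frattini subgroup $\Phi$ is an ideal, say of index $p^d$. On $G/\Phi\cong\F_p^d$, the map $y\mapsto x\circ y$ is affine of order $p^d$. It is represented by a unipotent matrix of size $d+1$, so $p^{d-1}\le d$. Thus either $d=1$, and $x$ is straight, or $p=d=2$, and $x$ is bent.

Let $p=2$ and $|G|\ge4$. Then $d=2$ if and only if $2x\in\gen{x^4}$. As $x^2=2x+\delta_x(x)$ with both summands in $\gen{x^2}$, this is equivalent to $s(x,x)=1$. Suppose that it holds. Since $s(x^2,x^2)=0$, the element $x^2$ is straight, so $\gen{x^2}$ is an additively cyclic subgroup of index $2$, generated by $\delta_x(x)$. A noncyclic $2$-group with a cyclic subgroup of index $2$ is a Klein four-group, is dihedral or generalised quaternion, or has a proper noncyclic subgroup generated by all its involutions. The last case is impossible for $(G,+)$, as every proper left ideal lies in $\gen{x^2}$. The assertions follow.
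\end{proof}

So all the elements of $F$ are straight, and $\Gamma$ acts on $(A,+)$ by power automorphisms. When $(A,+)$ is abelian, $\gamma_g$ acts on it as a scalar $k_g$, and
\begin{equation}\label{eq:comp}
\delta_{g\circ h}=\delta_g+k_g\delta_h .
\end{equation}

\begin{lemma}\label{lem:additive}
Suppose that $C=\gen{y}_++A$ is additively abelian and consists of straight elements. Then $\delta_{g+y}=\delta_g+\delta_y$ for all $g\in G$.
\end{lemma}

\begin{proof}
We can choose the integers $k_g\equiv1\pmod p$ so that $\gamma_g$ acts as $k_g$ on the whole of $C$. We can also take $k_y$ admissible. This is clear unless $p=2$ and $2C\ne0$. In that case some $y'\in y+A$ has order at least $4$, and $s(y,y')=s(y',y')=0$ gives $k_y\equiv1\pmod4$.

By~\eqref{eq:adm} and~\eqref{eq:comp}, we have $y^m=[m]_{k_y}y$ and $\delta_{y^m}=[m]_{k_y}\delta_y$. So $\delta_{ry}=r\delta_y$ for every integer $r$. Taking $r$ inverse to $k_g$ modulo $|G|$, we get $g+y=g\circ(ry)$, and $\delta_{g+y}=\delta_g+k_gr\delta_y=\delta_g+\delta_y$.
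\end{proof}

\begin{proposition}\label{prop:first}
If all the elements are straight, in particular if $p$ is odd, then $(G,+,\circ)$ is of the first kind.
\end{proposition}

\begin{proof}
Here $\Gamma\le\Pot(G,+)$, so $A$ is additively central by Theorem~\ref{thm:cooper}. Then $\beta(x,y)=\delta_x(y)$ is additive in $y$ by~\eqref{eq:delta}, and in $x$ by Lemma~\ref{lem:additive}. The other conditions follow from~\eqref{eq:power} and Lemma~\ref{lem:cyclic}.
\end{proof}

\begin{lemma}\label{lem:central}
Let $v\in G$ have order $p$.
\begin{enumerate}
\item If $v\in\gen{y}$ for all $y$ in some coset $x+F$, then $v$ is central.
\item If $v$ is central, then $\gamma_v=\id$ if and only if $v$ is additively central.
\end{enumerate}
\end{lemma}

\begin{proof}
The conjugates of $x$ lie in $x\circ F=x+F$. So in (1), $\gen{v}$ is the subgroup of order $p$ of every conjugate of $\gen{x}$. It is thus normal, hence central. In (2), we have $v+\gamma_v(y)=v\circ y=y\circ v=y+v$ for all $y$.
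\end{proof}

\subsection{The prime two}

We now assume that $p=2$. Since $G/A$ is trivial, $F$ is additively generated by $A$ and the elements $2x$.

\begin{proposition}\label{prop:second}
Suppose that every $\delta_g(x)$ has order at most $2$. Then $A$ is elementary abelian and central for both operations, and $(g,x)\mapsto\delta_g(x)$ induces a bilinear map $G/F\times G/F\to A$. In particular, $(G,+,\circ)$ is of the second kind.
\end{proposition}

\begin{proof}
The group $\Gamma$ fixes $A$ pointwise. So $a^{[x]}=\gamma_g(a^{[x]})=a^{[\gamma_g(x)]}$ for $a\in A$, and $\delta_g(x)$ centralises $A$ additively. Thus $A$ is elementary abelian. By Lemma~\ref{lem:cyclic} we have $\delta_g(x)^{[x]}=\delta_g(x)$, so $\delta_g(2x)=0$. Hence $\Gamma$ fixes $F$ pointwise, and $\delta_g$ is constant on the cosets of $F$. By Lemma~\ref{lem:central}(1), its values are central. By~\eqref{eq:comp}, $g\mapsto\delta_g$ is a homomorphism to an elementary abelian group, so $F\subseteq\ker\gamma$. Now $A$ is additively central by Lemma~\ref{lem:central}(2), and $\delta_g$ is additive by~\eqref{eq:delta}. Finally, $x+y=x\circ y\circ\delta_x(y)$.
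\end{proof}

When $(A,+)$ is abelian and $2A\neq0$, we define a homomorphism $\sigma\colon G/F\to\F_2$ by $k_g\equiv(-1)^{\sigma(g)}\pmod4$.

\begin{lemma}\label{lem:tools}
Suppose that $(A,+)$ is abelian and $2A\ne0$.
\begin{enumerate}
\item Let $x\in G$ and $u\in A$ have order $4$. Then $\delta_g(x\circ u)=\delta_g(x)+\sigma(g)\,2u$ for all $g$. If $x$ and $u$ commute, then $s(g,x)=\sigma(g)$ for all $g$.
\item Let $u=\delta_h(w)$. If $u^{[x]}=\pm u$ and $\delta_h(x)\in\gen{2u}_+$, then $x$ and $u$ commute.
\item If $2t$ and $2(t+n)$ are additively central and of additive order at most $2$, then $(2n)^{[t]}=-2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula follows from $x\circ u=x\pm u$ and~\eqref{eq:delta}. If $x$ and $u$ commute, then by~\eqref{eq:power} the element $s(g,x)\,x^2+\sigma(g)\,2u$ is $0$ or $(x\circ u)^2=x^2+2u$. This forces $s(g,x)=\sigma(g)$.

(2) The element $\delta_h(w+x)=\pm u+\delta_h(x)$ generates $\gen{u}$. So $u$ is a power both of $w$ and of $w+x=w\circ\gamma_w^{-1}(x)$. It therefore commutes with $\gamma_w^{-1}(x)$, which generates $\gen{x}$.

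(3) As $2(t+n)=2t+n^{[t]}+n$, we have $n^{[t]}=e-n$ with $e$ additively central and $2e=0$.
\end{proof}

The following result takes the place of Cooper's theorem when there are bent elements.

\begin{proposition}\label{prop:key}
The group $(A,+)$ is abelian. If $2A\ne0$, then there is a homomorphism $\ep\colon G/F\to\F_2$ such that
\begin{itemize}
\item[(i)] $s(x,x)=\ep(x)$ for all $x$ of order at least $4$;
\item[(ii)] $a^{[x]}=(-1)^{\ep(x)}a$ for all $a\in A$ and $x\in G$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|G|$. By Proposition~\ref{prop:second}, we may assume that some $\delta_g(x)$ has order at least $4$.

If $(G,\circ)$ has exponent $2^e$, then by~\eqref{eq:power} the orbits of $\Gamma$ have length at most $2^{e-1}$. So $\Gamma$ has exponent less than $2^e$, and $\ker\gamma$ contains a central involution $z$. By Lemma~\ref{lem:central}(2), $z$ is additively central, and $Z=\{0,z\}$ is an ideal. We use bars for images in $\bar G=G/Z$; note that $A(\bar G)=\bar A$. By induction and Proposition~\ref{prop:second}, $(\bar A,+)$ is abelian and every additive conjugation acts on it as $\pm1$.

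\smallskip
\emph{Step 1: $(A,+)$ is abelian.} Let $\iota_x$ be the automorphism $a\mapsto x+a-x$ of $(A,+)$. On $A$ we have
\[
\iota_{\delta_g(x)}=\iota_x^{-1}\gamma_g\iota_x\gamma_g^{-1}\in\Pot(A,+).
\]
So all the subgroups of $(A,+)$ are normal. If $(A,+)$ were not abelian, it would be the direct product of $Q_8$ and an elementary abelian group, with derived subgroup $Z$. Then $\iota_x$ and $\gamma_g$ would be trivial on both $Z$ and $A/Z$, so they would commute. Every $\iota_{\delta_g(x)}$ would then be trivial, a contradiction.

It follows that additive conjugations act on $2A$ as $\pm1$. By Lemma~\ref{lem:cyclic},
\begin{equation}\label{eq:double}
\text{if $t$ is bent or has order $2$, then $2t$ is additively central and $4t=0$.}
\end{equation}

\smallskip
\emph{Step 2: some $\ep$ satisfies \textup{(i)} when $2\bar A=0$.} Here $2A=Z$, and Proposition~\ref{prop:second} applies to $\bar G$. So the conjugates of an element $u\in A$ of order $4$, for either operation, are among $\pm u$. Moreover, the formula
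\[
2\delta_g(x)=\nu(g,x)z
\]
defines a nonzero bilinear form $\nu$ on the $\F_2$-space $V=G/F$. Let $X$ be the proper subgroup consisting of the $x\in G$ with $\nu(x,\cdot)=0$.

\emph{Claim A. For each $g$, the map $x\mapsto s(g,x)(1+\sigma(x))\nu(x,\cdot)$ induces a linear map $V\to V^*$.}

For $a\in F$, the map $\delta_a$ takes values in $Z$. So $\delta_{a\circ b}=\delta_a+\delta_b$ for $a,b\in F$, by~\eqref{eq:comp}. As $\delta_z=0$ and the two operations agree on $\bar A$, the rule $a\mapsto\delta_a$ induces an additive map on $\bar A$. Hence $x\mapsto\delta_{\delta_g(x)}$ induces a linear map on $V$. Now $\delta_g(x)=x^{2m}$ with $m\equiv s(g,x)\pmod 2$, and
\[
\delta_{x^{2m}}(y)=m\,\delta_{x^2}(y)=m(1+k_x)\delta_x(y)=s(g,x)(1+\sigma(x))\nu(x,y)z.
\]
This proves Claim A.

\emph{Claim B. If $x$ has order $4$, then either $s(g,x)=\sigma(g)$ for all $g$, or $\sigma=0$ and $x\notin X$.}

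Choose $u=\delta_h(w)$ of order $4$. By Lemma~\ref{lem:tools}(1), we may assume that $x$ does not commute with $u$, so that it inverts $u$. Put $v=x^2$. By Lemma~\ref{lem:tools}(2) we have $\delta_h(x)\notin Z$, so $\delta_h(x)=v\ne z$. As $(x\circ u)^2=v$, both $\delta_g(x)$ and $\delta_g(x\circ u)=\delta_g(x)+\sigma(g)z$ lie in $\gen{v}$, for all $g$. Hence $\sigma=0$, that is, $\Gamma$ fixes $A$ pointwise. It follows that $\delta_h(y\circ y')=\delta_h(y+y')$ for all $y,y'$.

Suppose that $x\in X$. Then $\delta_v=2\delta_x=0$. The element $y=w^{-1}\circ x\circ w$ has order $4$, inverts $u$, and satisfies $y^2\ne z$. Using~\eqref{eq:four}, we find
\[
u+y=u\circ y=y\circ u^{-1}=y-u,\qquad v+w=v\circ w=w\circ y^2=w+y^2 .
\]
So $u^{[y]}=-u$ and $v^{[w]}=y^2$. Applying $\delta_h$ to $x\circ w=w\circ y$ gives $y^2+u=-u+\delta_h(y)$. Thus $\delta_h(y)=y^2+z\notin\gen{y^2}$, contrary to~\eqref{eq:power}. This proves Claim B.

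Suppose that $\sigma\ne0$. We check (i) for $\ep=\sigma$. For $x$ of order $4$ this is Claim B. Let $x$ have order at least $8$. If $x$ is straight, then $\gamma_x$ acts on $\gen{x}_+$ as a scalar congruent to $1$ modulo $4$. So it fixes an element of order $4$, and $\sigma(x)=0$ by Claim B. If $x$ is bent, then $s(x,x)=\nu(x,x)=1$. The linear map of Claim A vanishes outside $\ker\sigma$, hence everywhere, and therefore $\sigma(x)=1$.

Suppose that $\sigma=0$. A vector space is not the union of two proper subspaces, so the linear map of Claim A is either zero or equal to $x\mapsto\nu(x,\cdot)$. Hence there is $\ep(g)\in\F_2$ with $s(g,x)=\ep(g)$ for all $x\notin X$. Then $\ep$ is a homomorphism, and (i) holds outside $X$. Let $x\in X$. We have $s(x,x)=0$: this follows from Claim B if $x$ has order $4$, and from $\nu(x,x)=0$ if it has larger order. It remains to see that $\ep(x)=0$. Otherwise, for every $y\notin X$, the group $\gen{y^2}$ is generated by $\delta_x(y)$, which has order at most $2$. Then $\nu(\cdot,y)=0$ for all $y\notin X$, and $\nu=0$, a contradiction.

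\smallskip
\emph{Step 3: some $\ep$ satisfies \textup{(i)} when $2\bar A\ne0$.} Let $\ep$ be induced by the homomorphism that induction provides for $\bar G$. If $\bar x$ has order at least $4$, then $s(x,x)=s(\bar x,\bar x)=\ep(x)$. So we only have to consider $x$ with $x^2=z$. Then $\bar x$ has order $2$, and is fixed by $\Gamma$.

Choose $u=\delta_h(w)$ such that $\bar u$ has order at least $4$. If $\ep(x)=1$, we may assume that $\ep(w)=0$, replacing $w$ with $w+x$ if necessary. By Lemma~\ref{lem:tools}(2) applied to $\bar G$, the elements $\bar x$ and $\bar u$ commute. So
\[
\bar x+k_x\bar u=\bar x\circ\bar u=\bar u\circ\bar x=\bar u+\bar x=\bar x+(-1)^{\ep(x)}\bar u ,
\]
and $\sigma(x)=\ep(x)$. By Lemma~\ref{lem:tools}(1), we are done if $x$ commutes with an element of order $4$ of $\gen{u}$. The commutator of $x$ and $u$ lies in $Z$, so $x$ commutes with $u^2$. We may thus assume that $u$ has order $4$, whence $2u\ne z$, and that the commutator is $z$.

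Now $(x\circ u)^2=2u$, so Lemma~\ref{lem:tools}(1) gives $\delta_g(x)\in Z\cap\gen{2u}=0$ for all $g$. Hence $s(x,x)=0$ and $2x=z$. Suppose that $\ep(x)=1$. Then $u+x=u\circ x=x\circ u\circ z=x-u+z$, so $u^{[x]}=-u+z$. On the other hand, $w$ and $x+w$ have order at least $8$, because $\delta_h$ maps both to $u$. So (i) is known for them: $w$ is straight and $x+w$ is bent. By~\eqref{eq:double} and Lemma~\ref{lem:tools}(3), we get $(2w)^{[x]}=-2w$. As $u\in\gen{2w}_+$, this gives $u^{[x]}=-u$, a contradiction. So $\ep(x)=0=s(x,x)$.

\smallskip
\emph{Step 4: $\ep$ satisfies \textup{(ii)}.} In both cases (ii) holds modulo $Z$. So $a^{[y]}-(-1)^{\ep(y)}a$ lies in $Z$; it is additive in $a\in A$ and in $y$, and it vanishes for $a\in A\cap Z$. Fix $g$, and put
\[
b(x,y)=\delta_g(x)^{[y]}-(-1)^{\ep(y)}\delta_g(x).
\]
By~\eqref{eq:delta}, $b$ is additive in each variable, and $b(x,x)=0$ by (i) and Lemma~\ref{lem:cyclic}. We must show that $b=0$. As $N_0=\ker\ep$ has index at most $2$, it is enough to show that $b(n,y)=0$ for $n\in N_0$ and $y\in G$.

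By (i), the elements of $N_0$ are straight, so $\gamma_g$ is a power automorphism of $(N_0,+)$. Theorem~\ref{thm:cooper} gives $b(n,y)=0$ for $y\in N_0$. If $y\notin N_0$, then each of $y$ and $y+n$ is bent or has order $2$. So $(2n)^{[y]}=-2n$, by~\eqref{eq:double} and Lemma~\ref{lem:tools}(3). Since $\delta_g(n)\in\gen{2n}_+$, again $b(n,y)=0$.
\end{proof}

If $2A=0$, then Proposition~\ref{prop:second} applies. If $2A\ne0$ and $\ep=0$, then Proposition~\ref{prop:first} applies. The next result therefore completes the proof of Theorem~\ref{thm:local}.

\begin{proposition}
If $2A\ne0$ and $\ep\ne0$, then $(G,+,\circ)$ is of the third kind.
\end{proposition}

\begin{proof}
Put $N=(G,+)$, $\chi=(-1)^\ep$ and $N_0=\ker\chi$, and let $q$ be the exponent of $A$. We use the letter $n$ for elements of $N_0$, and $t$ for elements outside $N_0$. By Proposition~\ref{prop:key} and Lemmas~\ref{lem:cyclic} and~\ref{lem:additive},
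\begin{equation}\label{eq:facts}
\gen{n}=\gen{n}_+,\quad \gen{t^2}=\gen{\delta_t(t)}_+,\quad 2t\in\gen{t^4}\subseteq A,\quad\delta_{g+n}=\delta_g+\delta_n .
\end{equation}

We first show that $x\mapsto\delta_x$ is a $\chi$-cocycle. The group $(F,+)$ is generated by $A$ and the elements $2n$. Every $t$ inverts each of these generators additively, by~\eqref{eq:double} and Lemma~\ref{lem:tools}(3). So $y\mapsto2y$ is constant on $t+F$, and Lemma~\ref{lem:central} gives $\delta_{2t}=0$. From $2(t+n)=2t+n^{[t]}+n$ we get $\delta_{n^{[t]}}=-\delta_n$. Hence
\[
\delta_{n+t}=\delta_{t+n^{[t]}}=\delta_t-\delta_n,\qquad\delta_{(t+n)+t}=\delta_{2t+n^{[t]}}=\delta_t-\delta_{t+n},
\]
as required.

Let $R$ be the additive group of maps $N\to A$ generated by the $\delta_g$. Each $\rho\in R$ is a $\chi$-cocycle with $\rho(y)\in\gen{y^2}$ for all $y$, and acts on $A$ as an even scalar $\kappa(\rho)\in\Z/q\Z$. Moreover,
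\begin{equation}\label{eq:star}
\delta_{\rho(y)}=\kappa(\rho)\delta_y+(1-\chi(y))\rho .
\end{equation}
Indeed, both sides are additive in $\rho$, and for $\rho=\delta_g$ the formula follows on comparing~\eqref{eq:comp} with $\delta_{g\circ y}=\chi(y)\delta_g+\delta_y+\delta_{\delta_g(y)}$.

The elements $t$ generate $N$, so by~\eqref{eq:facts} the elements $\delta_t(t)$ generate $A$. Choose $t_0\notin N_0$ such that $\delta_{t_0}(t_0)$ has order $q$, and put $\tau=\delta_{t_0}$. Then
\[
R=\Z\tau\oplus R_0,\qquad R_0=\{\rho\in R\mid\rho(t_0)=0\}.
\]
For $\rho\in R_0$, formula~\eqref{eq:star} with $y=t_0$ reads $\kappa(\rho)\tau+2\rho=0$, so $\kappa(\rho)=0$ and $2\rho=0$. Write
\[
\delta_x=j(x)\tau+\phi(x,\cdot),\qquad j(x)\in\Z/q\Z,\quad\phi(x,\cdot)\in R_0 .
\]
Then $j$ is a $\chi$-cocycle, and $\phi$ is a bihomomorphism with $2\phi=0$ that vanishes on $N\times A$. By~\eqref{eq:star}, $\delta_a\in2R\subseteq\Z\tau$ for $a\in A$, so $\phi$ vanishes on $A\times N$. Also by~\eqref{eq:star}, $j(\tau(t))=\kappa(\tau)j(t)+2$.

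Given $t$, there is an integer $i$ such that $\rho=\tau-i\delta_t$ vanishes at $t$. Then $2\rho=-\kappa(\rho)\delta_t$ by~\eqref{eq:star}, so $2\tau$ is a multiple of $2\delta_t=2j(t)\tau$. As $2\tau\ne0$, we conclude that $j(t)$ is odd. This proves (D2).

Next we show that $\rho(y)\in\gen{y^4}$ for all $\rho\in R_0$ and $y\in G$. As $2\rho=0$, only elements $y$ of order $4$ matter. Take $u\in A$ of order $4$. If $y\in N_0$, then $\rho$ is a scalar on $\gen{y}_++A$ that kills $u$, so it kills $y$. Let $y\notin N_0$, and suppose that $\rho(y)=y^2$. As $\rho$ is constant on $y+F$, and $y^2\in A$ is additively central, Lemma~\ref{lem:central} gives $0=\delta_{y^2}=(1+k_y)\delta_y$. Since $j(y)$ is odd, $k_y\equiv-1\pmod q$. Thus $y\circ u=y-u=u+y=u\circ y$, and $(y\circ u)^2=y^2+2u$. But then $\rho(y\circ u)=y^2$ does not lie in $\gen{(y\circ u)^2}$, a contradiction.

Now $\delta_t(t)=j(t)\tau(t)+\phi(t,t)$ and $\phi(t,t)\in\gen{t^4}$, so $\tau(t)$ generates $\gen{t^2}$, and $\gen{t^4}=\gen{2\tau(t)}_+$. Together with~\eqref{eq:facts}, this gives (D1) and (D3).
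\end{proof}

\section{Extensions of arbitrary degree}\label{sec:global}

Let $L/K$ be a finite Galois extension with Galois group $(G,\circ)$. In this section $p$ and $r$ run over the primes dividing $|G|$. Fix a Sylow $p$-subgroup $P_p$ for each $p$, and let $O^p=O^p(G)$ be the subgroup generated by the elements of order prime to $p$, so that $G=P_p\circ O^p$.

\begin{theorem}\label{thm:global}
The following are in bijection:
\begin{itemize}
\item the Hopf--Galois structures on $L/K$ with bijective correspondence;
\item the families $(+_p,\theta_p)_p$, where $(P_p,+_p,\circ)$ is a skew brace of one of the three kinds and $\theta_p\colon(G,\circ)\to\F_p^\times$ is a homomorphism, that satisfy the conditions below, with $A_p=A(P_p)$.
\end{itemize}
\begin{itemize}
\item[(G1)] $A_p$ centralises $O^p$, and $x+_py=x\circ y$ whenever $x$ or $y$ lies in $P_p\cap O^p$.
\item[(G2)] If $\theta_p\ne1$, then $P_p$ is a direct factor of $(G,\circ)$, the operation $+_p$ is commutative, and $\theta_r(P_p)=1$ for all $r$.
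\item[(G3)] $\theta_r(A_p)=1$ for all $p$ and $r$.
\end{itemize}
If $(G,+,\circ)$ is the skew brace of the structure, then $+_p$ is the restriction of $+$, and $\gamma_g$ raises the elements of order $p$ to the power $\theta_p(g)$. In the other direction, the gamma function is given by~\eqref{eq:glue} and~\eqref{eq:twist} below.
\end{theorem}

Let $(G,+,\circ)$ be full, and let $x$ be a $p$-element. If $p$ is odd, then $\gen{x}$ is additively cyclic by Lemma~\ref{lem:cyclic}, so $\Gamma$ induces an abelian group on it. If $p=2$, then $\Gamma$ induces a $2$-group on $\gen{x}$, because it preserves a chain of additive subgroups with successive indices $2$. The Sylow subgroups generate $(G,+)$, so $\Gamma$ is nilpotent. Write $\Gamma=\Gamma_p\times\Gamma_{p'}$, where $\Gamma_p=\gamma(P_p)$ and $\Gamma_{p'}=\gamma(O^p)$. The same argument shows that for $r\ne p$, the group $\Gamma_r$ can move a $p$-element only if $r$ divides $p-1$.

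We call $p$ \emph{exceptional} if $\Gamma_{p'}$ moves some $p$-element. Such a prime is odd.

\begin{lemma}\label{lem:exceptional}
If $p$ is exceptional, then $(G,\circ)=P_p\times O^p$, the group $(P_p,+)$ is abelian, and $\Gamma_p$ fixes $O^p$ pointwise.
\end{lemma}

\begin{proof}
Choose a Sylow $p$-subgroup $P$ and $\alpha\in\Gamma_{p'}$ acting nontrivially on it. Then $\alpha$ is a power automorphism of $(P,+)$, so it is a scalar on each group $\gen{x}_++Z(P,+)$ with $x\in P$. As $\alpha$ has order prime to $p$, one of these scalars is not $1$ modulo $p$. They are all congruent modulo $p$, so
\begin{equation}\label{eq:fpf}
-x+\alpha(x)\text{ generates }\gen{x}_+\text{ for all }x\in P.
\end{equation}
By Theorem~\ref{thm:cooper}, $(P,+)$ is abelian. We record a further consequence.

\smallskip
$(*)$ \emph{Let $Q$ be an $r$-subgroup, with $r\ne p$, such that $\alpha$ is a power automorphism of $(Q,+)$. If $P$ normalises $Q$ additively, then it centralises $Q$ additively.}
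\smallskip

Indeed, $\alpha$ is a scalar on the Frattini quotient of $(Q,+)$, so $x\in P$ and $\alpha(x)$ act on this quotient in the same way. By~\eqref{eq:fpf}, $x$ acts trivially on it, and hence on $Q$.

Let $P_1\le P$, and let $Q$ be an $r$-subgroup normalising $P_1$, with $r\neq p$. Any conjugate $Q'$ of $Q$ in $Q\circ P_1=Q+P_1$ is an additive Sylow subgroup of this left ideal, so $Q'=Q^{[x]}$ for some $x\in P_1$. As $Q$ and $Q'$ are $\alpha$-invariant, $Q^{[\alpha(x)]}=Q^{[x]}$. By~\eqref{eq:fpf}, $x$ normalises $Q$ additively, so $Q'=Q$. Hence $Q$ is normal in $Q\circ P_1$, and centralises $P_1$. By the theorem of Frobenius, $G$ has a normal $p$-complement, which is $O^p$.

For $r\ne p$, choose a Sylow $r$-subgroup $S$ of $O^p$ normalised by $P$, and put $Q=[S,P]$. Then $Q=[Q,P]$ by coprime action, and $Q\subseteq\ker\gamma$ because $\Gamma$ is nilpotent. So the two operations agree on $Q$. For $x\in P$ and $y\in Q$, we have $y+x=y\circ x\in x\circ Q=x+Q$. By $(*)$, the additive group of $Q\circ P$ is $Q\times P$, which has only one Sylow $p$-subgroup. As all the conjugates of $P$ are additive subgroups, $P$ is normal in $Q\circ P$, and $Q=[Q,P]$ is trivial. Thus $P$ centralises $O^p$, so $P=P_p$ and $G=P\times O^p$.

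Finally, suppose that $\Gamma_p$ moves an $r$-element $y$, with $r\ne p$. Then $p$ divides $r-1$. So $r$ is odd and $\Gamma_r$ fixes $P$ pointwise. For $x\in P$ we get $y+x=y\circ x=x\circ y=x+\gamma_x(y)$, that is, $y^{[x]}=\gamma_x(y)$. By $(*)$ with $Q=\gen{y}=\gen{y}_+$, we have $\gamma_x(y)=y$ for all $x\in P$, a contradiction. The $r$-elements with $r\ne p$ generate $(O^p,+)$, so the lemma follows.
\end{proof}

For $h\in G$, we write $h_p$ for any element of $P_p$ congruent to $h$ modulo $O^p$. If $A_p$ centralises $O^p$, then we can choose $h_p$ so that
\begin{equation}\label{eq:choice}
\gen{h_p}\cap A_p\subseteq\gen{h}.
\end{equation}
Indeed, the $p$-part of $h$ is conjugate under $O^p$ to an element of $P_p$, which we take as $h_p$.

\begin{lemma}\label{lem:glue}
Restriction is a bijection from the full skew braces $(G,+,\circ)$ without exceptional primes to the families of full skew braces $(P_p,+_p,\circ)$ satisfying \textup{(G1)}. Its inverse is given by
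\begin{equation}\label{eq:glue}
\gamma_g(h)=h\circ\prod_p\bigl(h_p^{-1}\circ\gamma_{g_p}(h_p)\bigr),
\end{equation}
where the factor at $p$ is computed in $(P_p,+_p,\circ)$ and lies in $A_p$.
\end{lemma}

\begin{proof}
Suppose that there are no exceptional primes. Then $\gamma(O^p)$ fixes $P_p$ pointwise. The fixed points of the normal subgroup $\Gamma_p$ of $\Gamma$ form a left ideal, which contains all the $r$-elements for $r\ne p$, and hence contains $O^p$. So
\[
x\circ y=x+y,\qquad y\circ x=y+x\qquad(x\in P_p,\ y\in O^p).
\]
It follows that $x^{-1}\circ y\circ x=y^{[x]}$. Applying $\gamma_g$ with $g\in P_p$, we get $y^{[x]}=y^{[\gamma_g(x)]}$. So $A_p$ centralises $O^p$ for both operations, and (G1) holds. Also $\gamma_g(x\circ y)=\gamma_g(x)\circ y$, so $+_p$ determines $\gamma_g$ for $g\in P_p$. As the $P_p$ generate $G$, the restrictions determine $\gamma$, and hence $+$.

Conversely, take a family satisfying (G1). Let $P$ be the external direct product of the skew braces $P_p$. Then $B=\prod_pA_p$ is an ideal of $P$, and $P/B$ is trivial. Each $A_p$ is normal in $G=P_p\circ O^p$, so we can also regard $(B,\circ)$ as a normal subgroup of $G$. Consider the group
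\[
E=\{(g,(x_p)_p)\in (G,\circ)\times(P,\circ)\mid g\equiv x_p\bmod O^p\text{ for all }p\},
\]
which projects onto both factors. If $(g,x)\in E$, then $g$ and $x$ act in the same way on $B$ by conjugation. So $D=\{(a,a)\mid a\in B\}$ is a normal subgroup of $E$, and $E$ is the fibre product of $E/D$ and $P$ over $P/B$. Regard $E/D$ as a trivial skew brace. Both maps to $P/B$ are then skew brace homomorphisms, so $E$ becomes a skew brace, with
\[
\gamma_{(g,x)}(h,y)=(h\circ a,y\circ a),\qquad a=y^{-1}\circ\gamma_x(y)\in B.
\]
The kernel $Y$ of $E\to G$ consists of the pairs $(0,(x_p)_p)$ with $x_p\in P_p\cap O^p$. By (G1), the two operations of $E$ agree whenever one argument lies in $Y$. So $Y$ is an ideal, and $G=E/Y$ becomes a skew brace with gamma function~\eqref{eq:glue}.

The factor at $p$ in~\eqref{eq:glue} lies in $\gen{h_p}\cap A_p$, so this skew brace is full by~\eqref{eq:choice}. If $h$ is a $p$-element, then the other factors are trivial. Hence $+$ restricts to $+_p$, and no prime is exceptional.
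\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Theorems~\ref{thm:ST} and~\ref{thm:local}, we may work with full skew braces throughout.

Let $(G,+,\circ)$ be full. By Lemma~\ref{lem:exceptional}, $(G,\circ)=T\times M$, where $T$ is the direct product of the skew braces $P_p$ with $p$ exceptional, and $\gamma(T)$ fixes $M$ pointwise. The full skew brace $M$ has no exceptional primes.

If $p$ is not exceptional, then $\Gamma$ fixes the elements of order $p$, and we put $\theta_p=1$. If $p$ is exceptional, then $\Gamma$ acts on $(P_p,+)$ by scalars, whose reductions modulo $p$ give a homomorphism $\theta_p\ne1$ that is trivial on $T$. For $h\in M$ the scalar has order prime to $p$, so it is the unique $(p-1)$th root of unity in $\Z_p$ lifting $\theta_p(h)$. Write $\theta(h)$ for the automorphism of $(T,+)$ given by these roots of unity. For $x,x'\in T$ and $h,h'\in M$ we have $x'\circ h'=x'+h'$, and so
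\begin{equation}\label{eq:twist}
\gamma_{x\circ h}(x'\circ h')=\theta(h)(\gamma_x(x'))\circ\gamma_h(h').
\end{equation}
Together with Lemma~\ref{lem:glue} for $M$, this shows that the family $(+_p,\theta_p)_p$ determines the skew brace.

Condition (G1) is automatic for $p$ dividing $|T|$. For the other primes it is equivalent to (G1) in $M$, because $O^p(G)=T\times O^p(M)$. Condition (G2) has been shown. Finally, $x+h=x\circ h=h\circ x=h+\theta(h)(x)$, so $\theta(h)$ is additive conjugation by $h$. Thus each $\theta_r$ is a homomorphism on $M$ for both operations. It is therefore trivial on $A(M)$, and (G3) follows.

Conversely, take a family satisfying (G1)--(G3). Let $T$ be the direct product of the skew braces $P_p$ with $\theta_p\ne1$. By (G2), $(G,\circ)=T\times M$ for a subgroup $M$, and every $\theta_p$ is trivial on $T$. Lemma~\ref{lem:glue} makes $M$ a full skew brace. Define $\theta$ as above. By~\eqref{eq:glue} and (G3), we have $\theta(\gamma_h(h'))=\theta(h')$, so $\theta$ is also a homomorphism on $(M,+)$. Give $T\times M$ the semidirect product operation
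\[
(x,h)+(x',h')=(x+\theta(h)^{-1}(x'),h+h').
\]
The maps $\gamma_g$ are then given by~\eqref{eq:twist}, and they are additive automorphisms, so we have a skew brace. Every subgroup of $G$ is a product of subgroups of $M$ and of the factors of $T$, as these have pairwise coprime orders. So the skew brace is full, and by construction it gives back the family.
\end{proof}

\begin{example}
If $G$ has squarefree exponent, then each $+_p$ equals $\circ$, by~\eqref{eq:power}. The structures with bijective correspondence are then parametrised by the families $(\theta_p)_p$ satisfying (G2). For instance, if $G$ is cyclic of order $pr$, where $p$ and $r$ are primes and $r$ divides $p-1$, there are exactly $r$ of them.
\end{example}

\section{Nonclassical and commutative structures}\label{sec:apps}

We keep the notation of section~\ref{sec:global}. Whereas~\cite[Theorem 4.24]{ST23} says when every structure has bijective correspondence, the next result says when only one does.

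\begin{theorem}\label{thm:unique}
The extension $L/K$ has a nonclassical Hopf--Galois structure with bijective correspondence if and only if some prime divides both $|G/[G,G]|$ and $|\Pot(G,\circ)|$.
\end{theorem}

\begin{proof}
Let $r$ be such a prime. Take a power automorphism $\alpha$ of order $r$ and a surjective homomorphism $f\colon G\to\Z/r\Z$. As $\alpha$ preserves $\ker f$ and $\Z/r\Z$ has no automorphism of order $r$, we have $f\alpha=f$. Therefore $x+y=x\circ\alpha^{-f(x)}(y)$ is a group operation preserved by $\alpha$. It gives a skew brace with $\gamma_x=\alpha^{f(x)}$, which is full and not trivial.

Conversely, let $(+_p,\theta_p)_p$ be the family attached by Theorem~\ref{thm:global} to a nonclassical structure. Suppose first that every $+_p$ equals $\circ$. Then some $\theta_p$ is nontrivial, and $P_p$ is an abelian direct factor of $G$, so $p-1$ divides $|\Pot(G,\circ)|$. Any prime dividing $|\theta_p(G)|$ is as required.

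Otherwise, $A_p\ne0$ for some $p$. By Propositions~\ref{prop:first}, \ref{prop:second} and~\ref{prop:key}, the group $(A_p,+)$ is abelian, and its elements of order $p$ are additively central in $P_p$. Let $q$ be its exponent, and choose $g\in P_p$ such that the map $\rho=(q/p)\delta_g\colon P_p\to A_p$ is not zero. By~\eqref{eq:delta}, $\rho$ is additive, and by~\eqref{eq:power} it kills $A_p$. Hence
\[
\rho(x\circ y)=\rho(x)+\rho(y)=\rho(x)\circ\rho(y).
\]
So $\rho$ is a homomorphism from $(P_p,\circ)$ to an elementary abelian group, with $\rho(x)\in\gen{x}$ for all $x$. By Lemma~\ref{lem:central}(1), its values are central in $P_p$. By (G1), they are central in $G$, and $\rho$ kills $P_p\cap O^p$.

Thus $\rho(h)=\rho(h_p)$ extends $\rho$ to a nontrivial homomorphism $G\to Z(G)$ with image of exponent $p$, and $p$ divides $|G/[G,G]|$. By~\eqref{eq:choice}, $\rho(h)\in\gen{h}$ for all $h$. Since $\rho$ kills its own image, $h\mapsto h\circ\rho(h)$ is a power automorphism of order $p$.
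\end{proof}

\begin{corollary}
If $G$ is perfect or has trivial centre, then the classical structure is the only Hopf--Galois structure on $L/K$ with bijective correspondence.
\end{corollary}

\begin{proof}
In the first case $G/[G,G]$ is trivial. In the second, $\Pot(G,\circ)$ is trivial by Theorem~\ref{thm:cooper}.
\end{proof}

We end with commutative Hopf algebras, that is, with structures of abelian type. The cocycle in the following proof is a crossed isomorphism, of the sort that R.~Baer~\cite{Bae44} used to compare subgroup lattices; see also~\cite[section 2.5]{Sch94}.

\begin{proposition}
The extension $L/K$ has a Hopf--Galois structure of abelian type with bijective correspondence if and only if $G_1\circ G_2=G_2\circ G_1$ for all subgroups $G_1,G_2$ of $G$.
\end{proposition}

\begin{proof}
In a full skew brace $G_1\circ G_2=G_1+G_2$, so the condition is necessary.

If it holds, then $G$ has only one Sylow subgroup for each prime. By Theorem~\ref{thm:global} with all $\theta_p=1$, we may assume that $G$ is a $p$-group. By Iwasawa's theorem~\cite[section 2.3]{Sch94}, there are then two cases.

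In the first, $G$ is the direct product of $Q_8$ and an elementary abelian $2$-group. Choose a bilinear map $\beta$ on $Q_8/Z(Q_8)$, with values in $Z(Q_8)$, such that $\beta(x,x)=x^2$, and pull it back to $G$. The resulting skew brace of the second kind satisfies $2x=0$ for all $x$, so its additive group is abelian.

In the second, $G=C\circ\gen{b}$, where $C$ is an abelian normal subgroup and $b\circ c\circ b^{-1}=c^k$ for all $c\in C$, with $k$ admissible. Write $C$ additively, and put $m=|G:C|$ and $c_0=b^m$. The abelian group
\[
N=(C\oplus\Z_p)/\Z_p(-c_0,[m]_k)
\]
has order $|G|$. It is killed by $k^m-1=(k-1)[m]_k$, since $k^m-1$ kills $C$ and $k-1$ kills $c_0$. So $G$ acts on $N$ through $G/C$, with $b$ acting as $k$. For this action, $c\circ b^i\mapsto(c,[i]_k)$, where $i\ge0$, is a well-defined bijective $1$-cocycle $G\to N$. Transporting the addition of $N$ to $G$, we obtain a skew brace in which every $\gamma_g$ is an admissible scalar. It is full by~\eqref{eq:adm}.
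\end{proof}

\end{document}
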